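\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Hilbert series of power ideals, one subset at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35; 13D40; 52C35}

\begin{abstract}
Ardila and Postnikov expressed the Hilbert series of the power ideals $I_{\A,k}$ of a hyperplane arrangement $\A$ through its Tutte polynomial. We give a short proof of their formulas for all $k\geq -2$.

We expand the Hilbert series of an arbitrary graded space of polynomials as a sum over the subsets of $\A$. For the inverse system of $I_{\A,k}$ with $k\geq -1$, this expansion matches the definition of the Tutte polynomial term by term. The delicate case $k=-2$ requires in addition a lemma on the zero entries of a matrix and a cancellation in pairs.
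\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $n$ hyperplanes through the origin of a complex vector space $V$, and let $\rho_\A(h)$ count the hyperplanes that miss the vector $h$. The \emph{power ideals} of $\A$ are
\[
I_{\A,k}=\left\langle h^{\rho_\A(h)+k+1} \,:\, h\in V,\ h\neq 0\right\rangle\subseteq\C[V].
\]
The quotient $\C[V]/I_{\A,k}$ has the same Hilbert series as the \emph{inverse system} $C_{\A,k}$, the space of polynomial functions on $V$ that $I_{\A,k}$ annihilates by differentiation. The main theorem of Ardila and Postnikov \cite{AP} computes this series from the Tutte polynomial of $\A$ when $k\geq-2$. The theorem, or parts of it, have been reached along several routes:

\begin{itemize}
\item (Dahmen--Micchelli \cite{DM}, Dyn--Ron \cite{DR}, de Boor--Dyn--Ron \cite{BDR}, Postnikov--Shapiro--Shapiro \cite{PSS}, Wagner \cite{Wa}, Berget \cite{Be})
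The case $k=-1$ grew out of the study of box splines, and the case $k=0$ out of algebras of curvature forms and of flows. Both spaces have bases made of products of the linear forms defining $\A$.

\item (Ardila--Postnikov \cite{AP}, Lenz \cite{Le})
For general $k\geq-1$, one first finds the ideal of a coordinate arrangement by hand. A simultaneous induction then establishes a spanning set and a deletion-contraction exact sequence. In \cite{AP} the resulting recurrence is solved with an umbral version of the Tutte polynomial.

\item (Holtz--Ron \cite{HR}, Ardila--Postnikov \cite{AP2})
For $k=-2$ that induction breaks down. The spanning set conjectured in \cite{HR} and asserted in \cite{AP} does not always span, as the correction \cite{AP2} shows. The Hilbert series formula remains true. It is deduced in \cite{AP2} from the work of Holtz and Ron, who use a second family of ideals and interpolation at the vertices of a generic affine arrangement.

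\item (Crowley--Larson \cite{CL})
The spaces $C_{\A,k}$ are spaces of sections of line bundles on the augmented wonderful variety of $\A$. Vanishing theorems for cohomology on that variety give the exact sequence for all $k\geq-2$.
\end{itemize}

Our proof uses the two operations behind the exact sequence: division by a linear form, and restriction to its kernel. (In interpolation theory they are the residual and the trace of the m\'ethode d'Horace \cite{Hi}.) The work in the deletion-contraction proofs lies in recognizing the result of each operation as the inverse system of a smaller arrangement. We skip this. We apply one operation for each of the $n$ hyperplanes, and identify only what is left at the end, which turns out to be a space of all polynomials of bounded degree, or zero. There is then no surjectivity to prove, no coordinate arrangement to compute, and no recurrence to solve. The proof invokes no earlier result on power ideals or Tutte polynomials.

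The products of linear forms that we use for $k\geq-1$ are the familiar ones from the works above. For $k=-2$, the idea of correcting some factors of such a product by elements of an internal basis is due to Holtz and Ron \cite[Section 5]{HR}. As noted in \cite{CL}, an explicit basis of $C_{\A,-2}$ appears in Gillespie's thesis \cite[Section 4.5]{Gi}. We have not compared that basis with ours, and we claim no novelty for the polynomials themselves.

Section \ref{sec:rem} concerns arbitrary graded spaces of polynomials, and proves the subset expansion. Section \ref{sec:arr} applies it to $C_{\A,k}$, obtaining the Hilbert series in Theorems \ref{th:main}, \ref{th:central} and \ref{th:internal}. As by-products we get bases, and a finite generating set for $I_{\A,k}$ when $k\leq0$. Section \ref{sec:future} poses two questions.

\section{Inverse systems and remainders}\label{sec:rem}

Throughout, $l_1,\dots,l_n\in V^*$ are linear forms defining the hyperplanes $H_1,\dots,H_n$ of $\A$. Repeated forms and zero forms are allowed. For $S\subseteq[n]=\{1,\dots,n\}$, let $H_S=\bigcap_{i\in S}H_i$, and let $r(S)$ be its codimension. We write $r=r([n])$ and $\dim V=r+m$, and call $\A$ \emph{essential} if $m=0$. The ring of polynomial functions on a vector space $X$ is $\C[X^*]$.

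\subsection{Directional degrees}

For $f\in\C[V^*]$ and $h\in V$, let $\rho_f(h)$ be the degree in $t$ of $f(x+th)\in\C[V^*][t]$, the zero polynomial having degree $-\infty$. By Taylor's formula, the $(d+1)$st derivative of $f$ along $h$ vanishes exactly when $\rho_f(h)\leq d$. Hence the inverse system of $I_{\A,k}$ is the graded space
\[
C_{\A,k}=\{f\in\C[V^*] \,:\, \rho_f(h)\leq\rho_\A(h)+k \text{ for all } h\neq0\}.
\]
We will use three evident properties of directional degrees.
\begin{enumerate}
\item[(a)] We have $\rho_{fg}(h)=\rho_f(h)+\rho_g(h)$. For a nonzero linear form $l$, the number $\rho_l(h)$ is $1$ if $l(h)\neq0$, and $0$ otherwise.
\item[(b)] Restricting $f$ to a subspace containing $h$ does not increase $\rho_f(h)$.
\item[(c)] We have $\rho_f(h)\leq\deg f$, with equality if the top homogeneous component of $f$ is nonzero at $h$.
\end{enumerate}

\subsection{Remainders}

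A subset $S\subseteq[n]$ determines a chain of subspaces
\[
V=V_0\supseteq V_1\supseteq\cdots\supseteq V_n=H_S,\qquad V_i=H_{S\cap[i]},
\]
and a set
\[
D(S)=\{i\in[n] \,:\, l_i \text{ is not identically zero on } V_i\}.
\]
If $i\in D(S)$ then $i\notin S$, so $V_i=V_{i-1}$.

\begin{definition}
Let $C\subseteq\C[V^*]$ be a graded subspace and let $S\subseteq[n]$. Starting from $C^0=C$, define graded subspaces $C^i\subseteq\C[V_i^*]$ by
\[
C^i=\begin{cases}
\{g \,:\, l_i\,g\in C^{i-1}\} & \text{if } i\in D(S) \quad\text{(divide)},\\
\{g|_{V_i} \,:\, g\in C^{i-1}\} & \text{if } i\notin D(S)\quad\text{(restrict)}.
\end{cases}
\]
The \emph{remainder} of $C$ at $S$ is the space $R_S(C)=C^n$ of polynomials on $H_S$. The \emph{weight} of $S$ is
\[
w(S)=q^{\,n-|S|}(1-q)^{|S|-r(S)}.
\]
\end{definition}

\begin{proposition}\label{prop:expand}
Every graded subspace $C\subseteq\C[V^*]$ satisfies
\[
\Hilb(C;q)=\sum_{S\subseteq[n]}w(S)\Hilb(R_S(C);q).
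\]
\end{proposition}

\begin{proof}
This is trivial for $n=0$. In the expansion for $l_1,\dots,l_{n-1}$, a set $S\subseteq[n-1]$ contributes $w'\Hilb W$, where $w'=w(S)/q$ and $W=C^{n-1}$. It suffices to split this term into the terms of $S$ and $S\cup n$.

If $l_n$ is not identically zero on $H_S$, then $w(S\cup n)=w'$. Restriction maps $W$ onto $R_{S\cup n}(C)$ by definition, and its kernel is $l_nR_S(C)$. Therefore
\[
\Hilb W=q\Hilb R_S(C)+\Hilb R_{S\cup n}(C).
\]
Otherwise $w(S\cup n)=(1-q)w'$ and both remainders equal $W$, so
\[
\Hilb W=q\Hilb R_S(C)+(1-q)\Hilb R_{S\cup n}(C).\qedhere
\]
\end{proof}

The next lemma bounds a remainder from above and from below.

\begin{lemma}\label{lem:bounds}
Let $C\subseteq\C[V^*]$ be a graded subspace and let $S\subseteq[n]$.
\begin{enumerate}
\item Let $h\in V_i$. If $\rho_f(h)\leq\rho_\A(h)+k$ for all $f\in C$, then
\[
\rho_g(h)\leq\#\{j>i \,:\, l_j(h)\neq0\}+k\qquad\text{for all } g\in C^i.
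\]
\item If $C$ contains $g\prod_{j\in D(S)}l'_j$, where $g\in\C[V^*]$ and each $l'_j$ is a linear form agreeing with $l_j$ on $V_j$, then $R_S(C)$ contains $g|_{H_S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $i=0$ this is the hypothesis. If step $i$ divides, then by (a) both sides drop by $\rho_{l_i}(h)$. If it restricts, then $l_i(h)=0$, so the right side is unchanged, while the left side does not increase by (b).

(2) By induction on $i$, the restriction of $g\prod_{j\in D(S),\,j>i}l'_j$ to $V_i$ lies in $C^i$.
\end{proof}

\section{Power ideals of hyperplane arrangements}\label{sec:arr}

\subsection{Hilbert series}

The Tutte polynomial of $\A$ is by definition
\[
T_\A(x,y)=\sum_{S\subseteq[n]}(x-1)^{r-r(S)}(y-1)^{|S|-r(S)}.
\]
In terms of weights, this reads
\begin{equation}\label{eq:tutte}
q^{n-r}\,T_\A\Big(x,\frac1q\Big)=\sum_{S\subseteq[n]}w(S)\Big(\frac{x-1}{q}\Big)^{r-r(S)}.
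\end{equation}
We compare \eqref{eq:tutte} with Proposition \ref{prop:expand}. Write $l_{D(S)}=\prod_{j\in D(S)}l_j$.

\begin{proposition}\label{prop:rem}
For $k\geq0$, the remainder $R_S(C_{\A,k})$ is the space of all polynomials of degree at most $k$ on $H_S$.
\end{proposition}

\begin{proof}
Let $g$ be in the remainder. Lemma \ref{lem:bounds}(1) with $i=n$ gives $\rho_g(h)\leq k$ for all nonzero $h\in H_S$, so $\deg g\leq k$ by (c). Conversely, a polynomial of degree at most $k$ on $H_S$ extends to a polynomial $g$ of degree at most $k$ on $V$. Then $g\,l_{D(S)}\in C_{\A,k}$ by (a) and (c), and Lemma \ref{lem:bounds}(2) applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.12]{AP}}]\label{th:main}
For any arrangement $\A$ of $n$ hyperplanes and rank $r$ in a space of dimension $r+m$,
\[
\sum_{k\geq0}\Hilb(C_{\A,k};q)\,z^k=\frac{q^{n-r}}{(1-z)(1-qz)^m}\;T_\A\Big(1+\frac{q}{1-qz},\frac1q\Big).
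\]
In particular, $\Hilb(C_{\A,0};q)=q^{n-r}T_\A(1+q,1/q)$.
\end{theorem}

\begin{proof}
The Hilbert series of the polynomials of degree at most $k$ in $d$ variables is the coefficient of $z^k$ in $(1-z)^{-1}(1-qz)^{-d}$. Since $\dim H_S=m+r-r(S)$, Propositions \ref{prop:expand} and \ref{prop:rem} show that the left side is
\[
\sum_{S\subseteq[n]}\frac{w(S)}{(1-z)(1-qz)^{m+r-r(S)}}.
\]
By \eqref{eq:tutte}, so is the right side.
\end{proof}

If $\A$ is not essential, then some $h\neq0$ has $\rho_\A(h)=0$, and $C_{\A,k}=0$ for all $k<0$. For negative $k$ we therefore assume that $\A$ is essential, as \cite{AP} does implicitly.

\begin{theorem}[{\cite[Proposition 4.14]{AP}}]\label{th:central}
If $\A$ is essential, then $R_S(C_{\A,-1})$ is $\C$ when $H_S=0$ and is zero otherwise. Consequently
\[
\Hilb(C_{\A,-1};q)=q^{n-r}\,T_\A(1,1/q).
\]
\end{theorem}

\begin{proof}
If $H_S$ contains some $h\neq0$, then every $g$ in the remainder has $\rho_g(h)\leq-1$ by Lemma \ref{lem:bounds}(1), so $g=0$. If $H_S=0$, then for every $h\neq0$ there is an $i\in S$ with $l_i(h)\neq0$. As $i\notin D(S)$, we get $l_{D(S)}\in C_{\A,-1}$, and the remainder is $\C$ by Lemma \ref{lem:bounds}(2). The Hilbert series is thus the sum of $w(S)$ over the sets of rank $r$, which is \eqref{eq:tutte} at $x=1$.
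\end{proof}

\subsection{The space $C_{\A,-2}$}

Let $\A$ be essential. We now need products whose degree is smaller by one more in every direction. To find them, write the forms as the columns of a matrix, using a basis chosen among them, and erase the last nonzero entry of each row.

\begin{lemma}\label{lem:erase}
Let $(l_b)_{b\in B}$ be a basis of $V^*$, with dual basis $(v_b)_{b\in B}$. Let $e(b)$ be the largest $j$ with $l_j(v_b)\neq0$, and suppose that $e(b)>b$ for all $b\in B$. Put
\[
l'_i=l_i-\sum_{b\,:\,e(b)=i}l_i(v_b)\,l_b\qquad(i\notin B).
\]
Then at any $h\neq0$, at most $\rho_\A(h)-2$ of the forms $l'_i$ are nonzero.
\end{lemma}

\begin{proof}
Write $h=\sum_{b\in P}c_bv_b$ with all $c_b\neq0$. The set $e(P)$ is disjoint from $B$. Let $a$ count the indices $i\notin B\cup e(P)$ with $l_i(h)\neq0$, and let $j=\max e(P)$.

For $i\notin B\cup e(P)$ we have $l'_i(h)=l_i(h)$. Also $l'_j(v_b)=0$ for every $b\in P$: this entry was erased if $e(b)=j$, and was already zero if $e(b)<j$. So $l'_j(h)=0$, and at most $a+|e(P)|-1$ of the $l'_i$ are nonzero at $h$.

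It remains to see that $\rho_\A(h)\geq a+|e(P)|+1$. The indices outside $e(P)$ contribute $a+|P|$ to $\rho_\A(h)$, which is enough unless $e$ is injective on $P$. In that case exactly one $b\in P$ has $l_j(v_b)\neq0$. Then $l_j(h)\neq0$, and $j$ contributes one more.
\end{proof}

Call an index $i\in[n]$ \emph{critical} for $S$ if some nonzero $h\in V_{i-1}$ has $l_j(h)=0$ for all $j>i$. This depends only on $S\cap[i-1]$. Call $S$ \emph{internal} if it has no critical index. An internal set has $H_S=0$, since any nonzero $h\in H_S$ would make $n$ critical.

\begin{proposition}\label{prop:rem2}
The remainder $R_S(C_{\A,-2})$ is $\C$ if $S$ is internal, and is zero otherwise.
\end{proposition}

\begin{proof}
If $h$ makes $i$ critical, then Lemma \ref{lem:bounds}(1) gives $\rho_g(h)\leq1-2$ for all $g\in C^{i-1}$. So $C^{i-1}=0$, and the remainder is zero.

Let $S$ be internal, and let $B=\{i : V_i\neq V_{i-1}\}\subseteq S$. This set gives the same chain as $S$, and it indexes a basis of $V^*$ because $V_n=0$. For $b\in B$ the dual basis vector $v_b$ lies in $V_{b-1}$, and $b$ is not critical, so $e(b)>b$. By Lemma \ref{lem:erase} and (a),
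\[
l'_{D(S)}:=\prod_{i\in D(S)}l'_i\ \in\ C_{\A,-2}.
\]
Each $l'_i-l_i$ is a combination of forms $l_b$ with $b\in B$ and $b<i$, so it vanishes on $V_i$. By Lemma \ref{lem:bounds}(2), the remainder contains $1$.
\end{proof}

\begin{theorem}[{\cite{HR}, \cite[Proposition 4.15]{AP}, \cite{AP2}}]\label{th:internal}
If $\A$ is essential, then
\[
\Hilb(C_{\A,-2};q)=q^{n-r}\,T_\A(0,1/q).
\]
\end{theorem}

\begin{proof}
By Propositions \ref{prop:expand} and \ref{prop:rem2}, the left side is the sum of $w(S)$ over the internal sets, all of which have rank $r$. The right side is $\sum_S w(S)(-1/q)^{r-r(S)}$ by \eqref{eq:tutte}. We show that the other sets cancel in this sum.

Given a set $S$ with smallest critical index $i$, add $i$ to $S$ or remove it. The smallest critical index is still $i$, so this is an involution. Suppose that $h$ makes $i$ critical. Then $l_i(h)\neq0$: otherwise $h$ would make $i-1$ critical or, if $i=1$, would lie on every hyperplane. But $l_j(h)=0$ for all $j\in S-i$. Hence $r(S\cup i)=r(S-i)+1$, and the terms of $S\cup i$ and $S-i$ are opposite.
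\end{proof}

This completes the computation of the Hilbert series. The rest of the section draws two consequences from the following observation, which is immediate from Proposition \ref{prop:expand}: \emph{two nested graded spaces with the same remainders are equal.}

\subsection{A basis for $C_{\A,k}$}

Call $S$ \emph{independent} if $r(S)=|S|$, and a \emph{basis} if moreover $|S|=r$.

\begin{corollary}\label{cor:basis}
The following polynomials form a basis of $C_{\A,k}$, where $\A$ is essential in the last two cases.
\begin{enumerate}
\item For $k\geq0$: the products $g\,l_{D(S)}$, where $S$ is independent and $g$ is a monomial of degree at most $k$ in a fixed list of linear forms restricting to a basis of $H_S^*$.
\item For $k=-1$: the products $l_{D(S)}$, where $S$ is a basis.
\item For $k=-2$: the products $l'_{D(S)}$, where $S$ is an internal basis.
\end{enumerate}
\end{corollary}

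\begin{proof}
These polynomials span a graded subspace of $C_{\A,k}$. By Lemma \ref{lem:bounds}(2), it has the same remainder as $C_{\A,k}$ at each independent set. A remainder depends on $S$ only through the chain $(V_i)$, and every such chain comes from an independent set. So the subspace is all of $C_{\A,k}$. Setting $q=1$ in Proposition \ref{prop:expand} leaves only the independent sets, and shows that $\dim C_{\A,k}$ is the number of polynomials listed.
\end{proof}

\begin{example}
Take the counterexample of \cite{AP2}, whose forms $l_1,\dots,l_6$ on $\C^4$ are
\[
y_1,\quad y_2,\quad y_3,\quad y_1-y_4,\quad y_2-y_4,\quad y_3-y_4.
\]
There are two internal bases. The basis $\{1,2,3,4\}$ has $D=\emptyset$ and contributes the polynomial $1$. The basis $\{1,2,3,5\}$ has $D=\{4\}$. Its matrix, with the entries to be erased in boxes, is
\[
\begin{bmatrix}
1&0&0&\boxed{1}&0&0\\
0&1&0&-1&0&\boxed{-1}\\
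0&0&1&0&0&\boxed{1}\\
0&0&0&1&1&\boxed{1}
\end{bmatrix},
\]
so it contributes $l'_4=-l_2+l_5=-y_4$. Thus $C_{\A,-2}$ is spanned by $1$ and $y_4$, as found in \cite{AP2}. No $l_i$ is a multiple of $y_4$, so the forms really do have to be modified.
\end{example}

\subsection{The ideals $I'_{\A,k}$}

A \emph{line} of $\A$ is a one-dimensional subspace of the form $H_S$. Let $I'_{\A,k}$ be the ideal generated by the powers $h^{\rho_\A(h)+k+1}$ for which $h$ spans a line of $\A$. Holtz and Ron work with these ideals, and our argument covers them as well.

\begin{corollary}[{\cite[Theorem 4.17]{AP}, \cite{AP2}}]
If $\A$ is essential and $k\in\{0,-1,-2\}$, then $I'_{\A,k}=I_{\A,k}$.
\end{corollary}

\begin{proof}
Let $C'\supseteq C_{\A,k}$ be the inverse system of $I'_{\A,k}$. Lemma \ref{lem:bounds}(1) applies to $C'$ whenever $h$ spans a line of $\A$. Every intersection of hyperplanes of $\A$ is spanned by such vectors: extend an independent set defining it to a basis, and use the dual basis.

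For $k=0$, it follows that a polynomial in $R_S(C')$ is constant along a set of directions spanning $H_S$, so it is constant. For $k=-1$ and $k=-2$, we proved that remainders vanish using an arbitrary nonzero vector $h$ in an intersection of hyperplanes, and we may take $h$ on a line. In each case $C'$ has the same remainders as $C_{\A,k}$. The two inverse systems are therefore equal, and so are the two homogeneous ideals.
\end{proof}

\section{Future directions}\label{sec:future}

The subset expansion suggests two questions.

\begin{itemize}
\item For every $k<0$, Lemma \ref{lem:bounds}(1) shows that each remainder of $C_{\A,k}$ is $0$ or $\C$. Which sets have a nonzero remainder when $k\leq-3$? For $k\leq-6$ the answer cannot depend on the matroid alone, by \cite{AP2}.
\item Crowley and Larson \cite{CL} use cohomology to compute the bigraded Hilbert series of an analogue of $C_{\A,-1}$ consisting of differential forms. Can their formula also be read off from remainders?
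\end{itemize}

\end{document}
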